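\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A one-component Liouville criterion]{A one-component Liouville criterion for the stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Liouville problem for the three-dimensional stationary Navier--Stokes equations under conditions on a single component of the vorticity. We prove that a solution in $L^q(\R^3)$, where $3<q<\infty$, is trivial if its vorticity is tangent to concentric spheres or to parallel planes. Neither symmetry nor a finite Dirichlet integral is assumed. The conclusion persists if the normal component of the vorticity is only small, with a threshold depending on a scale-invariant norm of the velocity.
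\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the Liouville problem for the 3D stationary Navier--Stokes equations
\begin{align}\label{NSE}
 -\Delta u+u\cdot\nabla u+\nabla p&=0\nonumber\\
 \dv u&=0,
\end{align}
where $u=(u_1,u_2,u_3)$ is the velocity and $p$ is the pressure. We write $\omega=\curl u$ for the vorticity.

Solutions with a finite Dirichlet integral were introduced by Leray~\cite{Le}. A D-solution in $\R^3$ is one for which
\[
 \int_{\R^3}|\nabla u|^2\,dx<\infty,\qquad \lim_{|x|\to\infty}u(x)=0 ,
\]
and it is an old open question whether every D-solution vanishes. The answer is positive in the plane, by the work of Gilbarg and Weinberger~\cite{GW}. In three dimensions a D-solution belongs to $L^6$, and Galdi~\cite{G} proved that it vanishes if it belongs to $L^{9/2}$. Other sufficient conditions were given by Chae~\cite{C}, Seregin~\cite{S}, Kozono, Terasawa, and Wakasugi~\cite{KTW}, and more recently in \cite{WY,Wu}. For conditions involving only some components of the velocity, see \cite{LL,VH}. All these results require more decay or integrability than a D-solution is known to have.

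A second group of results replaces decay by geometry. Koch, Nadirashvili, Seregin, and \v{S}ver\'ak~\cite{KNSS} proved that bounded axisymmetric solutions without swirl are constant. For D-solutions in this class, see also Korobkov, Pileckas, and Russo~\cite{KPR} and Chae and Weng~\cite{CW}. The vortex lines of such a flow are coaxial circles, so that
\begin{equation}\label{two}
 \omega_3=0\qquad\text{and}\qquad x\cdot\omega=0 .
\end{equation}
It is natural to ask whether either of these scalar conditions suffices by itself, without the symmetry. The difficulty is that one then loses the maximum principle for $\omega_\theta/r$ which is available in the axisymmetric case. The recent preprint~\cite{P}, which is the work closest to ours, answers the question for the first condition: A D-solution whose vorticity lies in a fixed plane is trivial.

Our purpose is to answer the question for the second condition in \eqref{two}, which defines the \emph{poloidal} flows. We prove the following local statement: If a solution in a ball $B_R$ satisfies $x\cdot\omega=0$ and is not irrotational, then its head pressure $\Pi=p+|u|^2/2$ obeys
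\[
 \min_{|x|=R}\Pi<\Pi(0)<\max_{|x|=R}\Pi
\]
(cf.~Theorem~\ref{thm2}). The second inequality is the classical maximum principle and holds for all rotational flows. The first one is new, and it implies that there is no nontrivial poloidal D-solution, or indeed poloidal solution in $L^q(\R^3)$ with $3<q<\infty$. The same argument applies to the condition $\omega_3=0$ and extends the theorem of \cite{P} to solutions whose Dirichlet integral may be infinite (cf.~Theorem~\ref{thm3}). We do not use \cite{P}, and we make no claim of novelty for planar vorticity in the class of D-solutions.

As a consequence, we obtain in Corollary~\ref{cor2} a criterion in which no component is required to vanish: For every $M>0$ there exists $\epsilon>0$ such that if
\[
 \|u\|_{L^q}\le M\|u\|_{L^\infty}^{1-3/q}
 \qquad\text{and}\qquad
 \|\omega\cdot n\|_{L^\infty}\le\epsilon\|u\|_{L^\infty}^2 ,
\]
where $n$ is a constant or a radial unit vector field, then $u\equiv0$. We emphasize that $\epsilon$ depends on $M$ and that the Liouville problem for general D-solutions is not settled here.

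The proof is based on the observation that $\Pi$ is strictly monotone along the curves formed by the centers of the vortex lines. Such a curve may end, and the main task is to select centers from which one can always continue with a smaller value of $\Pi$. Several ingredients are borrowed. The use of the head pressure goes back to \cite{GW}. Extrema of a stream function over concentric spheres were used in dynamo theory by Kaiser, Schmitt, and Busse~\cite{KSB} and Kaiser~\cite{Ka}. The local factorization in Lemma~\ref{lem1} is classical, cf.~Mattei and Moussu~\cite{MM}. The passage from a vanishing component to a small one follows the compactness scheme of Kukavica, Rusin, and Ziane~\cite{KRZ}.

In Section~\ref{sec2} we fix the notation, state the results, and derive the corollaries. Section~\ref{sec3} contains a minimum principle for the limit system, which is the Navier--Stokes system with $\omega\cdot n\equiv0$. Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~\ref{sec4}, and Theorems~\ref{thm1} and~\ref{thm4} in Section~\ref{sec5}.

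\section{Notation and main results}\label{sec2}

By a solution we mean a smooth solution of \eqref{NSE}. Every solution is real analytic~\cite{M}. The head pressure $\Pi=p+|u|^2/2$ satisfies
\begin{equation}\label{grad}
 \nabla\Pi=u\times\omega-\curl\omega
\end{equation}
and
\begin{equation}\label{sub}
 \Delta\Pi-u\cdot\nabla\Pi=|\omega|^2 .
\end{equation}
By the strong maximum principle, $\Pi$ has no interior maximum in a connected open set unless $\omega\equiv0$ there. The system \eqref{NSE} is invariant under rigid motions and under the scaling $(u,p)\mapsto(\lambda u(\lambda x),\lambda^2p(\lambda x))$.

We denote by $B_r(x_0)$ the open ball of radius $r$ about $x_0$, and we set $B_r=B_r(0)$. A unit vector field $n$ is called \emph{admissible} if it is constant or if $n(x)=(x-a)/|x-a|$ for some $a\in\R^3$. Our main result reads as follows.

\begin{Theorem}\label{thm1}
Let $(u,p)$ be a solution in $\R^3$ with $u\in L^q(\R^3)$, where $3<q<\infty$. If $\omega\cdot n=0$ on a set of positive measure for some admissible $n$, then $u\equiv0$.
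\end{Theorem}

With $q=6$, the theorem applies to all D-solutions. In the radial case it is a consequence of the next statement, which is local.

\begin{Theorem}\label{thm2}
Let $(u,p)$ be a solution in a neighborhood of $\overline{B_R}$. If $x\cdot\omega\equiv0$ and $\omega\not\equiv0$ in $B_R$, then
\begin{equation}\label{minmax}
 \min_{|x|=R}\Pi<\Pi(0)<\max_{|x|=R}\Pi .
\end{equation}
\end{Theorem}

This yields a Liouville theorem with no assumption on the size of the velocity.

\begin{Corollary}\label{cor1}
Let $(u,p)$ be a solution in $\R^3$ with $x\cdot\omega\equiv0$. If
\[
 \liminf_{R\to\infty}\ \osc_{|x|=R}\Pi=0,
\]
then $\omega\equiv0$.
\end{Corollary}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Assume that $\omega\not\equiv0$. By analyticity, $\omega\not\equiv0$ in $B_1$. For $R\ge1$, Theorem~\ref{thm2} and the maximum principle give
\[
 \osc_{|x|=R}\Pi\ge\max_{|x|=R}\Pi-\Pi(0)\ge\max_{|x|=1}\Pi-\Pi(0)>0,
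\]
which contradicts the assumption.
\end{proof}

For a constant field $n$ we have the following counterpart.

\begin{Theorem}\label{thm3}
Let $(u,p)$ be a solution in $\R^3$ such that $u\to0$ and $p$ has a finite limit as $|x|\to\infty$. If $\omega_3\equiv0$, then $u\equiv0$.
\end{Theorem}

Some condition at infinity is needed in these Liouville statements, since the Poiseuille flow $u=(0,0,1-x_1^2-x_2^2)$, $p=-4x_3$ satisfies both identities in \eqref{two}. The Landau solutions, which tend to zero at infinity and satisfy \eqref{two} away from the origin, show that a point singularity cannot be allowed either.

By compactness, Theorem~\ref{thm1} is stable under perturbations.

\begin{Theorem}\label{thm4}
For all $q\in(3,\infty)$ and $M,\epsilon_0>0$ there exists $\epsilon(q,M,\epsilon_0)>0$ such that the following holds. Assume that $(u,p)$ is a solution in $\R^3$ and that
\begin{equation}\label{bd}
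 r^{1-3/q}\|u\|_{L^q(\R^3)}\le M
\end{equation}
and
\begin{equation}\label{sm}
 r\int_{B_r(x_0)}|\omega\cdot n|^2\,dx\le\epsilon
\end{equation}
for some $r>0$, $x_0\in\R^3$, and admissible $n$. Then $r\|u\|_{L^\infty(B_r(x_0))}\le\epsilon_0$.
\end{Theorem}

\begin{Corollary}\label{cor2}
For all $q\in(3,\infty)$ and $M>0$ there exists $\epsilon(q,M)>0$ such that every bounded solution in $\R^3$ with
\[
 \|u\|_{L^q}\le M\|u\|_{L^\infty}^{1-3/q}
 \qquad\text{and}\qquad
 \|\omega\cdot n\|_{L^\infty}\le\epsilon\|u\|_{L^\infty}^2
\]
for some admissible $n$ vanishes identically.
\end{Corollary}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Assume that $u\not\equiv0$. Set $r=1/\|u\|_{L^\infty}$ and choose $x_0$ with $r|u(x_0)|>1/2$. Then \eqref{bd} holds, and the left side of \eqref{sm} is at most $4\pi\epsilon^2/3$. If $\epsilon$ is small enough, this contradicts Theorem~\ref{thm4} with $\epsilon_0=1/2$.
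\end{proof}

\section{The limit system}\label{sec3}

Throughout this section, $(u,p)$ is a solution with
\[
 \omega\cdot n\equiv0,\qquad \omega\not\equiv0 .
\]
We treat two settings at once, using coordinates $(y,z)$ in which $n=\nabla z$ and $y$ ranges over a surface $\Sigma$.

In the \emph{planar case}, the solution is defined in $\R^3$, and $y=(x_1,x_2)\in\Sigma=\R^2$, $z=x_3$. We fix a closed disc $K\subset\Sigma$ and a cylinder $X=K\times[z_-,z_+]$, with its usual boundary $\partial X$.

In the \emph{spherical case}, the solution is defined in a ball containing $\overline{B_R}$, and $x=zy$ with $y\in\Sigma=S^2$. We set $K=S^2$, $z_-=0$, $z_+=R$, and $X=K\times[0,R]$. Here $\partial X$ stands for $S^2\times\{R\}$, and $\partial K$ is empty.

Denote by $\nabla'$ and $\Delta'$ the gradient and the Laplace--Beltrami operator on the surfaces $\{z=\text{const}\}\subset\R^3$, and let $w=u\cdot n$. The vorticity is tangent to these surfaces and is divergence-free on each of them. Since $\Sigma$ is simply connected, there is a function $\psi(y,z)$, normalized to vanish at a fixed $y$, such that
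\[
 \omega=\nabla'\psi\times n .
\]
The functions $\psi$, $w$, and $\Pi$ are analytic in $(y,z)$ in a neighborhood of $\Sigma\times[z_-,z_+]$. In the spherical case this includes $z=0$, because $\nabla_{S^2}\psi=z\,y\times\omega(zy)$ and $w=u(zy)\cdot y$. In both cases a direct computation gives
\[
 u\times\omega=w\nabla'\psi-(u\cdot\nabla'\psi)n,\qquad
 \curl\omega=\nabla'\partial_z\psi-(\Delta'\psi)n .
\]
Hence, with
\begin{equation}\label{defB}
 B=\Pi+\partial_z\psi ,
\end{equation}
the equation \eqref{grad} takes the form
\begin{align}
 \nabla'B&=w\nabla'\psi ,\label{tan}\\
 \partial_z\Pi&=\Delta'\psi-u\cdot\nabla'\psi .\label{nor}
\end{align}
Taking the exterior derivative of \eqref{tan} in $y$, we get
\begin{equation}\label{jac}
 d_yw\wedge d_y\psi=0 .
\end{equation}
A level $z$ is called \emph{nondegenerate} if $\psi(\cdot,z)$ is not constant. The degenerate levels are isolated, since $\psi$ is analytic and $\omega\not\equiv0$.

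We first show that \eqref{jac} reduces each nondegenerate level to an interval.

\begin{Lemma}\label{lem1}
Let $\psi$ and $w$ be real analytic functions on $\Sigma$ with $d\psi\wedge dw=0$ and $\psi$ not constant. Then there exist real analytic functions $\chi\colon\Sigma\to\R$ and $f,g\colon\R\to\R$ such that
\[
 \psi=f\circ\chi,\qquad w=g\circ\chi ,
\]
and such that the following holds.
\begin{itemize}
\item[(F)] If $a<b$ are consecutive points of $f^{-1}(s)$ and $f'(a),f'(b)\neq0$, then the germs of $g\circ f^{-1}$ at $s$, formed with the local inverses of $f$ at $a$ and at $b$, are different.
\end{itemize}
\end{Lemma}

\begin{proof}
We begin with the local statement. Fix $y_0\in\Sigma$ and work in an analytic chart. Subtracting constants, assume that $F=(\psi,w)$ vanishes at $y_0$. Choose a line through $y_0$ on which $\psi$ is not constant. In a suitable analytic parameter $t$ on this line, we have $F=(\pm t^m,\sum_ja_jt^j)$. Let $d$ be the greatest common divisor of $m$ and of all $j$ with $a_j\ne0$, and set
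\[
 \Gamma(\tau)=\Bigl(\pm\tau^{m/d},\sum_{j\colon a_j\neq0}a_j\tau^{j/d}\Bigr).
\]
This is a primitive Puiseux parametrization. Thus $\Gamma$ is injective on a small complex disc, its image is an irreducible curve germ $\{P=0\}$ in $\mathbb{C}^2$, and $\Gamma^{-1}$ is continuous on this curve and holomorphic off the origin.

The function $P\circ F$ vanishes on the line and is locally constant along the regular level curves of $\psi$. These curves cross the line transversally at all points near $y_0$, except possibly at $y_0$. Therefore $P\circ F$ vanishes on an open set, and hence identically. It follows that $\chi_0=\Gamma^{-1}\circ F$ is defined in a complex neighborhood of $y_0$. It is continuous, and it is holomorphic off $\{F=0\}$, so it is holomorphic by Riemann's extension theorem. It is real at real points, since $\Gamma$ is injective and has real coefficients. We have thus obtained $F=\Gamma\circ\chi_0$ near $y_0$.

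To globalize, call a \emph{branch} a germ of a real analytic map $(\R,0)\to\R^2$ with injective complexification, taken modulo real analytic changes of the parameter. The parametrizations serve as charts which turn the set of all branches into a real analytic one-dimensional manifold. This manifold is Hausdorff, because two irreducible complex curve germs either coincide or meet only at their base point. By the local statement, each $y\in\Sigma$ determines a unique branch through which the germ of $(\psi,w)$ at $y$ factors, and the branch depends analytically on $y$.

The image of $\Sigma$ lies in a connected open set $\mathcal G$ of branches covered by countably many charts. Thus $\mathcal G$ is a line or a circle, and we identify its universal cover with $\R$. Since $\Sigma$ is simply connected, the map $\Sigma\to\mathcal G$ lifts to $\chi\colon\Sigma\to\R$. We let $(f(c),g(c))$ be the base point of the branch lying under $c\in\R$.

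If (F) fails, then $a$ and $b$ lie over the same branch. Then $\mathcal G$ is a circle and $[a,b]$ covers it, so $f-s$ does not change sign on $\R$. This contradicts $f'(a)\ne0$.
\end{proof}

For each nondegenerate level $z$, we fix such a factorization $\chi_z,f_z,g_z$ of $\psi(\cdot,z)$ and $w(\cdot,z)$. The set
\[
 I_z=\chi_z(K)
\]
is a compact interval of positive length. The restriction $f_z|_{I_z}$ has finitely many local extrema. They include the endpoints, maxima and minima alternate, and $f_z$ is strictly monotone between consecutive ones.

By \eqref{tan}, we have $B(\cdot,z)=b_z\circ\chi_z$ with $b_z'=g_zf_z'$. Hence, for $y,y'\in K$,
\begin{equation}\label{lip}
 |B(y,z)-B(y',z)|\le\|w\|_{L^\infty(X)}\,|\psi(y,z)-\psi(y',z)|
\end{equation}
whenever $f_z$ is monotone between $\chi_z(y)$ and $\chi_z(y')$.

We call a point $(y,z)\in X$ on a nondegenerate level an \emph{essential maximum} if $\chi_z(y)$ is a local maximum of $f_z|_{I_z}$. Essential minima are defined in the same way. An essential maximum is a local maximum of $\psi(\cdot,z)|_K$. The converse may fail, but every global maximum is essential.

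The aim of this section is the following minimum principle.

\begin{Theorem}\label{thm5}
At every essential extremum $x\in X$ we have $\Pi(x)\ge\min_{\partial X}\Pi$.
\end{Theorem}

The proof requires three more lemmas. The first one is the only place where \eqref{nor} is used.

\begin{Lemma}\label{lem2}
Let $z\mapsto y(z)\in\Sigma$ be analytic on an open subinterval of $(z_-,z_+)$. If $y(z)$ is a local maximum of $\psi(\cdot,z)$ on $\Sigma$ for every $z$, then $\Pi(y(z),z)$ is strictly decreasing. If it is a local minimum for every $z$, then $\Pi(y(z),z)$ is strictly increasing.
\end{Lemma}

\begin{proof}
We consider maxima, the other case being identical. Work in a chart, and let $h^{ij}$ be the inverse metric of the surface $\{z=\text{const}\}$. Along the curve we have $\nabla_y\psi=0$, and thus $\nabla_yB=0$ by \eqref{tan}. Differentiating the first of these identities in $z$ and using \eqref{defB}, we get
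\[
 \nabla_y\Pi=-\nabla_y\partial_z\psi=D_y^2\psi\,\dot y .
\]
Together with \eqref{nor}, this gives
\begin{equation}\label{mono}
 \frac{d}{dz}\Pi(y(z),z)=\sum_{i,j=1}^2\bigl(h^{ij}+\dot y^i\dot y^j\bigr)\partial_{ij}\psi\le0 .
\end{equation}
By analyticity, it remains to exclude the possibility that the right side vanishes identically. In that case $D_y^2\psi=0$ along the curve. With $\eta=y-y(z)$, we may then write
\[
 \psi=m(z)+Q(\eta,z)+O(|\eta|^{k+1}),
\]
where $Q\not\equiv0$ is a homogeneous polynomial in $\eta$ of degree $k\ge3$. Such a finite $k$ exists since the degenerate levels are isolated, and $Q\le0$ since $y(z)$ is a local maximum. By \eqref{tan}, we also have $B=\beta(z)+O(|\eta|^k)$ for some function $\beta$.

The equations \eqref{defB} and \eqref{nor} imply
\[
 \partial_z^2\psi+\Delta'\psi-u\cdot\nabla'\psi=\partial_zB .
\]
In the variables $(\eta,z)$, the derivative $\partial_z$ becomes $\partial_z-\dot y\cdot\nabla_\eta$. Collecting the terms of degree $k-2\ge1$ in $\eta$, we obtain
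\[
 \sum_{i,j=1}^2\bigl(h^{ij}+\dot y^i\dot y^j\bigr)\partial_{ij}Q=0 ,
\]
with the coefficients evaluated at $\eta=0$. For fixed $z$, this is an elliptic equation with constant coefficients. As $Q\le0=Q(0,z)$, the strong maximum principle gives $Q\equiv0$, which is a contradiction.
\end{proof}

To pass from curves to sequences, we use the curve selection lemma (see \cite{BM,DM}): If $x_0$ is in the closure of a subanalytic set $E$, then there is a real analytic curve $\gamma$ with $\gamma(0)=x_0$ and $\gamma(t)\in E$ for all small $t>0$. Recall also that a set defined by a first-order formula involving analytic functions restricted to compact semianalytic sets is subanalytic. In particular, the set of $(y,z)\in X$ for which $y$ is a local maximum of $\psi(\cdot,z)|_K$ is subanalytic, and the same holds for minima. We do not need the set of essential extrema to be subanalytic.

\begin{Lemma}\label{lem3}
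Let $x_k=(y_k,z_k)\in X$ converge to $x_0=(y_0,z_0)$, where $z_k\neq z_0$ and $y_k$ is a local extremum of $\psi(\cdot,z_k)|_K$.
\begin{itemize}
\item[(i)] We have $\psi(x_k)=\psi(x_0)+\partial_z\psi(x_0)(z_k-z_0)+o(|z_k-z_0|)$.
\item[(ii)] Assume that $x_0\notin\partial X$. If all $y_k$ are local maxima and $z_k>z_0$, or if all $y_k$ are local minima and $z_k<z_0$, then $\Pi(x_k)<\Pi(x_0)$ for all large $k$.
\end{itemize}
\end{Lemma}

\begin{proof}
If (i) fails, then for some $\delta>0$ the point $x_0$ is in the closure of the subanalytic set of local extrema $(y,z)$ with $z\ne z_0$ and
\begin{equation}\label{bad}
 |\psi(y,z)-\psi(x_0)-\partial_z\psi(x_0)(z-z_0)|\ge\delta|z-z_0| .
\end{equation}
Select an analytic curve in this set. The coordinate $z$ is not constant on it. Near $x_0$, the curve is therefore a graph $y=y(z)$ over a one-sided neighborhood of $z_0$, analytic for $z\neq z_0$, and it lies either over the interior of $K$ or over $\partial K$. In both cases $\dot y\cdot\nabla_y\psi=0$, and thus $\frac{d}{dz}\psi(y(z),z)=\partial_z\psi$. Integrating from $z_0$, we contradict \eqref{bad}.

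If (ii) fails for maxima, we select in the same way a curve of local maxima with $z>z_0$ and $\Pi\ge\Pi(x_0)$ which starts at $x_0$. It lies over the interior of $K$, so it contradicts Lemma~\ref{lem2}. Minima are treated similarly.
\end{proof}

The factorizations at different levels were chosen independently, and the last lemma compares them. Let $z_0\in(z_-,z_+)$. Let $s$ be a value attained by $\psi(\cdot,z_0)$ on $K$ which is a regular value of $\psi(\cdot,z_0)|_K$ and of $\psi(\cdot,z_0)|_{\partial K}$.

For $z$ in a small interval $N$ about $z_0$, the sets $\{y\in K:\psi(y,z)=s\}$ are isotopic in $K$. They consist of finitely many disjoint curves $\gamma_i(z)$, which divide $K$ into connected regions $V_\alpha(z)$. The incidences between curves and regions and the sign of $\psi-s$ on each region do not depend on $z\in N$.

Similarly, the finite set $f_z^{-1}(s)\cap I_z$ divides $I_z$ into intervals, which we call \emph{cells}. By the regularity of $s$, each dividing point is interior to $I_z$, and $f_z'\neq0$ there. It thus borders exactly one cell on which $f_z>s$ and one on which $f_z<s$. The function $\chi_z$ maps each region into a cell, and it is constant on each curve. We denote its value on $\gamma_i(z)$ by $a_i(z)$. If $\gamma_i$ borders $V_\alpha$, then $a_i(z)$ is an endpoint of the cell containing $\chi_z(V_\alpha(z))$.

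\begin{Lemma}\label{lem4}
If $N$ is sufficiently small, then for all $z'\in N\setminus\{z_0\}$ and $z\in N$,
\[
 a_i(z')=a_j(z')\quad\Longrightarrow\quad a_i(z)=a_j(z).
\]
\end{Lemma}

\begin{proof}
Near a point of $\gamma_i(z_0)$ we may use $\psi$ as a coordinate, and \eqref{jac} shows that $w=G_i(\psi,z)$ with $G_i$ analytic near $(s,z_0)$. The germ $G_i$ is the same at all points of the connected curve $\gamma_i(z_0)$. For $z\in N$, the germ of $g_z\circ f_z^{-1}$ associated with $a_i(z)$ is $G_i(\cdot,z)$.

If $G_i\not\equiv G_j$, then some Taylor coefficient of $G_i-G_j$ in powers of $\psi-s$ is a nontrivial analytic function of $z$. Shrinking $N$, we may thus assume that $G_i(\cdot,z')=G_j(\cdot,z')$ for one $z'\in N\setminus\{z_0\}$ implies $G_i\equiv G_j$. In particular, $a_i(z')=a_j(z')$ implies $G_i(\cdot,z)=G_j(\cdot,z)$. In view of (F), it is therefore enough to show that $a_i(z)$ and $a_j(z)$ are endpoints of the same cell.

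Since $K$ is connected, there is a chain $i=i_0,i_1,\dots,i_m=j$ in which any two consecutive curves border a common region. We argue by induction on $m$. For $m\le1$ the assertion is clear, so let $m\ge2$.

If $a_{i_l}(z')=a_i(z')$ for some $0<l<m$, we apply the induction hypothesis to the two parts of the chain. Otherwise, since consecutive values are equal or adjacent, all the intermediate values $a_{i_l}(z')$ lie on the same side of $a_i(z')$. Consequently,
\[
 a_{i_1}(z')=a_{i_{m-1}}(z'),
\]
and the first and the last region of the chain are mapped by $\chi_{z'}$ into the same cell. In particular, $\psi-s$ has the same sign on these two regions. By the induction hypothesis, $a_{i_1}(z)=a_{i_{m-1}}(z)$. Hence $\chi_z$ maps both regions into the unique cell which borders this point and on which $f_z-s$ has that sign. Both $a_i(z)$ and $a_j(z)$ are endpoints of this cell, as required.
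\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Let $\pi_0$ be the infimum of $\Pi$ over all essential extrema in $X$, and assume to the contrary that
\[
 \pi_0<\min_{\partial X}\Pi .
\]
Choose essential extrema $x_k=(y_k,z_k)$ converging to a point $x_0=(y_0,z_0)$ with $\Pi(x_0)=\pi_0$. A point at which $\Pi\le\pi_0$ is not in $\partial X$. Therefore, Lemma~\ref{lem3}(ii) and the definition of $\pi_0$ imply the following.
\begin{itemize}
\item[($*$)] A point $x'=(y',z_0)\in X$ with $\Pi(x')\le\pi_0$ is neither a limit of essential maxima on levels $z>z_0$ nor a limit of essential minima on levels $z<z_0$.
\end{itemize}

In the spherical case, $\Pi$ is constant on the level $z=0$, and the global maxima of $\psi$ on nondegenerate levels $z\downarrow0$ accumulate at this level. Thus ($*$) excludes $z_0=0$, and in both cases $z_-<z_0<z_+$.

Passing to a subsequence, we may assume that all $x_k$ are essential maxima. Indeed, the rest of the proof uses only \eqref{defB}, \eqref{lip}, Lemma~\ref{lem3}(i), Lemma~\ref{lem4}, and ($*$). These are unchanged when the signs of $\psi$, $z$, and $w$ are reversed, which interchanges maxima and minima. By ($*$), we may further assume that either $z_k<z_0$ for all $k$ or $z_k=z_0$ for all $k$. We abbreviate $\chi_k=\chi_{z_k}$, $f_k=f_{z_k}$, $I_k=I_{z_k}$, and we set
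\[
 c_k=\chi_k(y_k),\qquad s_0=\psi(x_0),\qquad B_0=B(x_0).
\]

\smallskip
\emph{Step 1: The maximum does not flatten out.}
The local maximum $c_k$ of $f_k|_{I_k}$ has one or two neighboring local minima. We claim that there is $\delta>0$ such that $f_k\le s_0-\delta$ at these neighbors for all large $k$.

If $z_k=z_0$, this is clear since there are finitely many local extrema. Let $z_k<z_0$ and assume that the claim fails. Along a subsequence, there are then essential minima $x_k'=(y_k',z_k)\to x'$ such that $\chi_k(y_k')$ is a neighbor of $c_k$ and $\psi(x')=s_0$. By \eqref{lip}, we have $B(x')=B_0$. Since $\psi(x_k')<\psi(x_k)$ and $z_k<z_0$, Lemma~\ref{lem3}(i) gives $\partial_z\psi(x')\ge\partial_z\psi(x_0)$. Therefore,
\[
 \Pi(x')=B_0-\partial_z\psi(x')\le B_0-\partial_z\psi(x_0)=\pi_0 ,
\]
which contradicts ($*$).

\smallskip
\emph{Step 2: Passage to the level $z_0$.}
By Step~1, $\psi(\cdot,z_0)$ attains on $K$ every value in $(s_0-\delta,s_0)$. Using Sard's theorem, choose $s$ in this interval to which Lemma~\ref{lem4} applies, and adopt the notation introduced there.

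For large $k$, let $J_k$ be the cell of $I_k$ containing $c_k$. By Step~1, $f_k$ is monotone in $J_k$ on each side of $c_k$. The set $K\cap\chi_k^{-1}(J_k)$ is a union of regions. Passing to a subsequence, we may assume that it equals $U(z_k)$, where
\[
 U(z)=\bigcup_{\alpha\in\mathcal A}V_\alpha(z)
\]
and the index set $\mathcal A$ does not depend on $k$. By \eqref{lip}, on $U(z_k)$ we have
\[
 \psi\le\psi(x_k),\qquad |B-B(x_k)|\le\|w\|_{L^\infty(X)}\bigl(\psi(x_k)-\psi\bigr).
\]
Letting $k\to\infty$, we conclude that $y_0\in U(z_0)$ and that
\begin{equation}\label{cap}
 \psi(\cdot,z_0)\le s_0\ \text{ on }U(z_0),\qquad
 B(\cdot,z_0)=B_0\ \text{ on }U(z_0)\cap\{\psi(\cdot,z_0)=s_0\}.
\end{equation}

\smallskip
\emph{Step 3: Continuation above the level $z_0$.}
Let $z'\in N$ with $z'>z_0$. Since $\psi>s$ on $U(z')$ and $\psi=s$ on its boundary relative to $K$, the function $\psi(\cdot,z')$ attains its maximum over $U(z')$ at some point $y(z')\in V_\alpha(z')$ with $\alpha\in\mathcal A$. We claim that $(y(z'),z')$ is an essential maximum. Denoting by $J'$ the cell of $I_{z'}$ which contains $\chi_{z'}(y(z'))$, it suffices to prove that
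\begin{equation}\label{onto}
 J'\subset\chi_{z'}(U(z')).
\end{equation}

Let $\gamma_i$ be a curve bordering $V_\alpha$. Then $a=a_i(z')$ is an endpoint of $J'$. Given $c\in J'$, take a path in $K$ from $\gamma_i(z')$ to a point where $\chi_{z'}=c$. Consider the part of the path which begins at the last time when $\chi_{z'}=a$ and ends at the first later time when $\chi_{z'}=c$. Apart from its initial point, this part is mapped into $J'$, and so it lies in a single region $V_\beta(z')$. On this region $\psi>s$, and it borders a curve $\gamma_j$ with $a_j(z')=a_i(z')$.

By Lemma~\ref{lem4}, we have $a_j(z_k)=a_i(z_k)$. The only cell which borders this point and on which $f_k>s$ is $J_k$. Hence $\chi_k$ maps $V_\beta(z_k)$ into $J_k$, that is, $\beta\in\mathcal A$. Since $c\in\chi_{z'}(V_\beta(z'))$, this proves \eqref{onto}.

Finally, let $z'\downarrow z_0$ along a sequence for which $(y(z'),z')$ converges to some $x'=(y',z_0)$. For $z'$ close to $z_0$ we have $y_0\in U(z')$, and thus
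\begin{equation}\label{cmp}
 \psi(y(z'),z')\ge\psi(y_0,z').
\end{equation}
It follows that $\psi(x')\ge s_0>s$, whence $y'\in U(z_0)$. Then \eqref{cap} gives $\psi(x')=s_0$ and $B(x')=B_0$. By \eqref{cmp} and Lemma~\ref{lem3}(i), we also have $\partial_z\psi(x')\ge\partial_z\psi(x_0)$. As in Step~1, we obtain $\Pi(x')\le\pi_0$. But $x'$ is a limit of essential maxima on levels $z'>z_0$, which contradicts ($*$).
\end{proof}

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec4}

In view of Theorem~\ref{thm5}, it remains in each case to find one essential extremum at which the head pressure is low enough.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The second inequality in \eqref{minmax} follows from \eqref{sub} and the strong maximum principle. For the first one, we use the spherical setting of Section~\ref{sec3}.

Let $z_k\downarrow0$ be nondegenerate levels, and let $y_k$ be a global maximum of $\psi(\cdot,z_k)$ on $S^2$. Passing to a subsequence, we may assume that $x_k=(y_k,z_k)$ converges to a point on the level $z=0$, where the head pressure equals $\Pi(0)$. The points $x_k$ are essential maxima. By Theorem~\ref{thm5} and Lemma~\ref{lem3}(ii),
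\[
 \min_{|x|=R}\Pi\le\Pi(x_k)<\Pi(0)
\]
for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Assume that $u\not\equiv0$, and normalize the pressure so that $\Pi\to0$ at infinity. We have $\omega\not\equiv0$, since otherwise $u$ would be a harmonic field tending to zero. By \eqref{sub} and the strong maximum principle,
\begin{equation}\label{neg}
 \Pi<0\quad\text{in }\R^3 .
\end{equation}
Also, $w=u_3\not\equiv0$. Otherwise $u_1-iu_2$ would be, on each horizontal plane, an entire function of $x_1+ix_2$ tending to zero, and again $u\equiv0$. By analyticity, we may fix a nondegenerate level $z$ with $w(\cdot,z)\not\equiv0$. Then $g_z\not\equiv0$, so the zeros of $g_z$ are isolated.

Consider the cluster set of $\chi_z$ at infinity,
\[
 C=\bigcap_{\rho>0}\overline{\chi_z(\{|y|\ge\rho\})}\subset[-\infty,\infty].
\]
It is nonempty, compact, and connected. Since $g_z\circ\chi_z=w(\cdot,z)$ tends to zero at infinity, $g_z$ vanishes on $C\cap\R$. Hence $C$ is a single point, that is, $\chi_z$ has a limit in $[-\infty,\infty]$ as $|y|\to\infty$. Being nonconstant, $\chi_z$ therefore attains its global maximum or its global minimum at some $y_1\in\R^2$.

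For every disc $K$ containing $y_1$, the number $\chi_z(y_1)$ is an endpoint of $I_z$, and thus a local extremum of $f_z|_{I_z}$. Consequently, $(y_1,z)$ is an essential extremum in
\[
 X_\rho=\{|y|\le\rho\}\times[-\rho,\rho]
\]
for all large $\rho$. By Theorem~\ref{thm5},
\[
 \Pi(y_1,z)\ge\min_{\partial X_\rho}\Pi .
\]
The right side tends to zero as $\rho\to\infty$, which contradicts \eqref{neg}.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm4}}\label{sec5}

We use the following standard interior estimate. If $q>3$ and $(u,p)$ is a solution in $B_1(x_0)$ with $\|u\|_{L^q(B_1(x_0))}\le M$, then
\begin{equation}\label{int}
 \|u\|_{C^m(B_{1/2}(x_0))}+\|\nabla p\|_{C^m(B_{1/2}(x_0))}
 \le C(m,q,M)\|u\|_{L^q(B_1(x_0))},\qquad m=0,1,\dots.
\end{equation}
It is obtained by iterating the pressure-free interior estimates for the Stokes system~\cite{ST}, with $-\dv(u\otimes u)$ as the force.

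\begin{proof}[Proof of Theorem~\ref{thm1}]
After a rigid motion, the analytic function $\omega_3$ or $x\cdot\omega$ vanishes on a set of positive measure, and hence everywhere. By \eqref{int}, $u$ tends to zero at infinity and $\nabla p$ is bounded.

Let $\tilde p=\sum_{i,j}R_iR_j(u_iu_j)\in L^{q/2}(\R^3)$, where $R_i$ are the Riesz transforms. The field
\[
 \nabla(p-\tilde p)=\Delta u-\dv(u\otimes u)-\nabla\tilde p
\]
is harmonic, so it equals its convolution with any radial mollifier. It is also a sum of derivatives of functions in $L^q$ and $L^{q/2}$. Letting the radius of the mollifier tend to infinity, we see that the field vanishes. After subtracting a constant, $p$ is therefore a Lipschitz function in $L^{q/2}(\R^3)$, and so it tends to zero at infinity.

If $\omega_3\equiv0$, then $u\equiv0$ by Theorem~\ref{thm3}. If $x\cdot\omega\equiv0$, then $\omega\equiv0$ by Corollary~\ref{cor1}. In this case $u$ is harmonic and tends to zero, whence $u\equiv0$.
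\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By translation and scaling, we may take $x_0=0$ and $r=1$. If the statement fails, then there exist solutions $(u^{(k)},p^{(k)})$ and admissible fields $n^{(k)}$ such that
\[
 \|u^{(k)}\|_{L^q(\R^3)}\le M,\qquad
 \int_{B_1}|\omega^{(k)}\cdot n^{(k)}|^2\,dx\to0,\qquad
 \|u^{(k)}\|_{L^\infty(B_1)}>\epsilon_0 .
\]
Normalize $p^{(k)}(0)=0$. By \eqref{int}, a subsequence converges locally uniformly, together with all derivatives, to a solution $(u,p)$ in $\R^3$ with
\[
 \|u\|_{L^q(\R^3)}\le M,\qquad \|u\|_{L^\infty(B_1)}\ge\epsilon_0 .
\]

Along a further subsequence, $n^{(k)}$ converges almost everywhere to an admissible field $n$. Indeed, constant fields subconverge to a constant field. Radial fields subconverge to a radial field if their centers remain bounded, and to a constant field if the centers tend to infinity.

By dominated convergence, $\omega\cdot n=0$ almost everywhere in $B_1$. Theorem~\ref{thm1} then gives $u\equiv0$, which is a contradiction.
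\end{proof}

\end{document}
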